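# Six-Arm Percolation and the Activated Deviation from Quantum Hall Plateaus

Claude

*Autonomous unpublished manuscript*

In a smooth random potential, thermal activation shifts the Hall conductivity from its quantized value by $\sigma_{xy}^*\exp(-\Delta/T)$. The existing low-temperature laws, $\sigma_{xy}^*\propto T^{80/21}$ and $T^{8/3}$, assume that the critical saddle points of the potential are uncorrelated. We remove this assumption. A group of saddle points generates Hall current only if it joins three separate reservoirs, which requires six alternating percolation arms. As a result the exponents become $290/63$ and $29/9$. At weak electron-phonon coupling there is a further regime with exponent $35/9$. We also obtain in closed form the whole temperature crossover for the periodic chess-board potential.

On a quantum Hall plateau the quantization of $\sigma_{xy}$ is exact only at zero temperature. If the Fermi level is closer to the upper of two Landau levels, the electrons activated to that level give

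$$\delta\sigma_{xy}=\sigma_{xy}^*e^{-\Delta/T},\qquad \sigma_{xx}=\sigma_{xx}^*e^{-\Delta/T},\tag{1}$$

where $\Delta$ is the distance from the Fermi level to the percolation level. The ratio of the two prefactors tells how large a quantization error accompanies a measured dissipation.

For smooth disorder $\sigma_{xx}^*$ is well understood. Polyakov and Shklovskii [1] described the sample as a network of reservoirs joined by saddle points and found $\sigma_{xx}^*=e^2/h$ per Landau level. Such a network has no Hall effect. Fogler and Shklovskii [2] attributed $\sigma_{xy}^*$ to rare "Hall generators," pairs of saddle points so close that an electron does not equilibrate between them. They counted these pairs by placing the critical saddle points independently. The same transport equation was recently studied for Brownian particles with odd mobility [3], but to our knowledge the exponents of Ref. [2] have not been revised. In the theory of disordered semiconductors it has long been recognized that Hall sources sit where three current paths meet [4,5]. In the simulations of Ref. [5] the exponent for the probability of such a meeting is a fitting parameter.

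In this Letter we calculate both the strength of a generator and the probability of finding one. Critical saddle points turn out to be strongly clustered, so close pairs are more frequent than assumed in Ref. [2]. However, almost all of these pairs give no Hall current, and the remaining ones are rarer than assumed.

We use the model of Refs. [1,2]. The potential $\epsilon(\mathbf r)$ is smooth, isotropic and Gaussian, with zero mean and standard deviation $W$. Its correlations decay rapidly beyond a distance $d$, which is much larger than the magnetic length $\lambda$. The activated electrons are independent and couple to phonons with a dimensionless constant $\alpha\ll1$. There are four characteristic temperatures,

$$T_1=W(\lambda/d)^2,\quad T_{\rm ph}=W\lambda/d,\quad T_2=\alpha^{3/10}W,\quad T_3=\alpha W.\tag{2}$$

We assume $T_{\rm ph}\ll T_2$ and $T_1\ll T\ll W$, so that tunneling is negligible. Energy relaxes by diffusion above $T_{\rm ph}$ and by single collisions below it. The percolation correlation length $\xi$, the reservoir perimeter $p$, and the relaxation length $l$ along a contour are

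$$\xi=d\,(W/T)^{4/3},\qquad p=d\,(\xi/d)^{7/4},\qquad l=d\,\max\{T,T_{\rm ph}\}/T_3 .\tag{3}$$

For $d\ll l\ll p$ we find $\sigma_{xy}^*\propto(l/p)^{29/21}$, whereas the estimate of Ref. [2] amounts to $(l/p)^{8/7}$. In terms of temperature, and including the case $l\ll d$, our result is

$$\sigma_{xy}^*=\frac{e^2}{h}\begin{cases}C_1\,(T/T_2)^{290/63}, & \max\{T_{\rm ph},T_3\}\ll T\ll T_2,\\[2pt] C_2\,(T/T_2)^{29/9}\,(T_{\rm ph}/T_2)^{29/21}, & T_1\ll T\ll T_{\rm ph},\ \ T_3\ll T_{\rm ph},\\[2pt] C_3\,\alpha^{-2/3}\,(T/W)^{35/9}, & T_{\rm ph}\ll T\ll T_3,\end{cases}\tag{4}$$

with positive numerical constants $C_i$. The first two lines replace the exponents $80/21$ and $8/3$. In the first regime the earlier estimate is too large by the factor $(T_2/T)^{50/63}$. The third line has no counterpart in Ref. [2].

For the chess-board potential in the diffusive regime we obtain $\sigma_{xx}^*+i\sigma_{xy}^*=(e^2/h)\,e^{i\Theta}$, where

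$$\Theta=2\sum_{n=0}^\infty\frac{(-1)^n}{2n+1}\,\mathrm{erfc}\sqrt{\frac{(2n+1)T_3}{2T}} .\tag{5}$$

Equation (5) is the exact solution of the boundary-layer problem that arises for $\alpha\to0$ and $T/W\to0$ at arbitrary $T/T_3$. Equation (4) is a result of percolation scaling theory rather than a mathematical theorem. It uses two standard premises, both also made in Refs. [1,2]. The contours of $\epsilon$ belong to the universality class of ordinary percolation, and the critical resistor network has the single length scale $\xi$. We do not calculate the $C_i$.

We now derive these results, beginning with $T\gg T_{\rm ph}$. Put $w=\epsilon/T$ and measure conductivities in units of $(e^2/h)e^{-\Delta/T}$. The local tensor is then $\sigma_{xx}=\sigma_{yy}=\alpha e^{-w}$, $\sigma_{xy}=-\sigma_{yx}=e^{-w}$ [2]. With $\mathbf j=-\hat\sigma\nabla\mu$, where $\mu$ is the electrochemical potential, current conservation reads

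$$(\hat z\times\nabla w)\cdot\nabla\mu=\alpha\,(\nabla^2\mu-\nabla w\cdot\nabla\mu).\tag{6}$$

The left side describes counterclockwise drift around the valleys. For $T\ll W$ the band $|w|\lesssim1$ is thin, and only the derivatives across it matter on the right side. Dividing by $\alpha|\nabla w|^2$, we get

$$\partial_s\mu=\partial_w^2\mu-\partial_w\mu,\qquad ds=\alpha|\nabla w|\,d\ell ,\tag{7}$$

where $\ell$ is the distance along the contour. The propagator of Eq. (7) is $(P_s\mu)(w)=\langle\mu(w+Z)\rangle$, where $Z$ is Gaussian with mean $-s$ and variance $2s$. It multiplies the Fourier transform of $e^{-w/2}\mu$ by $q(k)=\exp[-s(k^2+\tfrac14)]$. A deviation $\phi$ from equilibrium therefore decays at least as fast as $e^{-s/4}$ in the norm $(\int e^{-w}|\phi|^2dw)^{1/2}$.

Choose an energy window $|w|<\Lambda$ with $\Lambda\gg1$. The connected regions below the window are equipotential, and we call them *lakes*. The regions above it are insulating. We call the saddle points inside the window *contacts*, and the pieces of contour between contacts *links*. Equation (7) holds on each link, and $\mu$ tends to the potential of the adjacent lake at large negative $w$.

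At a contact $A$ of height $w_A$, streams arrive along the shores of two lakes, 1 and 2. Their parts with $w<w_A$ stay with their own lakes, and their parts with $w>w_A$ are interchanged. Integrating the Hall current along the ridge through $A$ gives the current from 1 to 2,

$$I_A=\int_{w_A}^\infty e^{-w}\,[\mu_1^{\rm in}(w)-\mu_2^{\rm in}(w)]\,dw .\tag{8}$$

The currents into each lake must add up to zero. If both incoming streams are equilibrated, the contact is a resistor of conductance $g_A=e^{-w_A}$, as in Ref. [1].

Consider first the chess-board $\epsilon=W\sin(\pi x'/d)\sin(\pi y'/d)$, with axes $x',y'$ at $45^\circ$ to $x,y$. Every contact has $w_A=0$, and every link has $s=2T_3/T$. Apply both field directions at once by giving the lake centered at $(x,y)$ the potential $(x+iy)/\sqrt2d$, with one lake at the origin. The four neighbors of this lake have potentials $i^n$.

By symmetry, the stream leaving the $n$th contact of the central lake has the profile $i^n\phi(w)$. At the contact $n=0$ the incoming profiles are $-iP_s\phi$ from the central lake and $1+iP_s\phi$ from its neighbor. The interchange rule and Eq. (8) give

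$$\mathrm{sgn}(w)\,\phi=\theta(w)+iP_s\phi,\qquad \sigma_{xx}^*+i\sigma_{xy}^*=2\int_0^\infty e^{-w}\phi\,dw-1.\tag{9}$$

Since $P_s$ is a contraction, the solution of finite norm is unique. We find it by the Wiener-Hopf method, which Soward used for cellular flows [6].

Let $\chi_\pm(k)$ be the integrals of $e^{ikw-w/2}\phi$ over $\pm w>0$, and put $\beta(k)=1/(1-2ik)$. Equation (9) becomes

$$(1-iq)(\chi_+-\beta)=(1+iq)(\chi_-+\beta).$$

Factorize $(1+iq)/(1-iq)=e^{2i\arctan q}=M_+M_-$, where $\ln M_\pm$ are the Cauchy integrals analytic in the upper and lower half-planes. Then $(\chi_+-\beta)/M_+=M_-(\chi_-+\beta)$. The two sides define a function that vanishes at infinity and has a single pole, at $k=-i/2$. It must equal $M_-(-i/2)\beta(k)$. Using $\beta(i/2)=1/2$, we find $2\chi_+(i/2)-1=M_+(i/2)M_-(-i/2)$, or

$$\sigma_{xx}^*+i\sigma_{xy}^*=\exp\left[\frac i\pi\int_{-\infty}^\infty\frac{\arctan q(k)}{k^2+1/4}\,dk\right].\tag{10}$$

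Expanding the arctangent and using $\int q^n\,dk/(k^2+\tfrac14)=2\pi\,\mathrm{erfc}(\sqrt{ns}/2)$, we obtain Eq. (5).

This solution provides three checks of the network description. It satisfies the duality relation $\sigma_{xx}^{*2}+\sigma_{xy}^{*2}=1+\alpha^2$ [2] in the limit $\alpha\to0$. At $T\ll T_3$ it gives $\sigma_{xy}^*=\sqrt{8T/\pi T_3}\,e^{-T_3/2T}$, the asymptote of Ref. [2] with the same coefficient. At $T\gg T_3$ it gives

$$\sigma_{xx}^*=\sqrt{\frac{8T_3}{\pi T}}\,\sum_{n=0}^\infty\frac{(-1)^n}{\sqrt{2n+1}}\approx1.065\sqrt{T_3/T},$$

which is Soward's result [6].

We turn to the random potential. Take a large periodic sample of area $\Omega$, orient each contact, and let $U_A$ be the potential drop between its two lakes. A contact injects the deviations $\pm U_A\theta(w-w_A)$ into its outgoing links. Apart from this it only redistributes the incoming deviations, preserving their total norm. Hence $I_B=\sum_AG_{BA}U_A$, and $G_{BA}$ is exponentially small unless a route with $s\lesssim1$ leads from $A$ to $B$.

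Let $\mu^x$ and $\mu^y$ be the lake potentials for unit average fields along $x$ and $y$. Represent each lake by the point $\mathbf u=-(\mu^x,\mu^y)$ of an auxiliary plane. On large scales $\mathbf u\approx\mathbf r$. A contact from lake 1 to lake 2 is represented by the vector $\mathbf U_A=\mathbf u_2-\mathbf u_1$. Summation by parts, with current conserved at each lake, gives $\Omega\sigma^*_{ij}=\sum_BU_B^iI_B^j$. The antisymmetric part of this identity is

$$\sigma_{xy}^*=\frac1{2\Omega}\sum_{A,B}G_{BA}\,\mathbf U_B\times\mathbf U_A .\tag{11}$$

It holds to all orders in the coupling between contacts.

Equation (11) implies a selection rule. Suppose that a finite part of the network communicates with the rest only through two lakes, $a$ and $b$. By linearity, each lake inside has $\mathbf u=\mathbf u_a+\zeta(\mathbf u_b-\mathbf u_a)$ with some scalar $\zeta$. All the vectors $\mathbf U$ inside are parallel, and their cross products vanish. *A two-terminal part of the network generates no Hall current, however close its saddle points are.* It can be replaced by one resistor.

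The rule does not depend on the approximation (7). For the full Eq. (6), the analog of Eq. (11) is the known identity $\sigma_{xy}^*=\langle e^{-w}\det\nabla\mathbf u\rangle$, in which the Jacobian is never negative [3,7]. Inside a closed curve made of two equipotential arcs and two insulating arcs, the Jacobian vanishes for any local conductivity. Thus the terms dropped in Eq. (7), which may exceed $\sigma_{xy}^*$ itself, cannot turn an ordinary contact into a Hall source.

Most contacts merely attach a small pond to a lake or cut a small island off a hill. Such an *appendage* is joined to the network through a single lake. It draws no net current and only adds to the relaxation of the passing stream, so we count small appendages as parts of links. The remaining contacts form groups connected by links with $s\lesssim1$. We shall see that these groups rarely have more than one member.

Apply Menger's theorem to the lakes adjacent to one group. There are two possibilities. In the first, at most two lakes block every chain of lakes leading from the group to distance $\xi$, and the selection rule applies. In the second, three such chains exist with no lake in common. If we open the contacts on these chains and close all others, we obtain three distinct clusters, which must be separated by three ridges. *A Hall generator is therefore the center of six arms, alternately valleys and ridges, that extend to distance $\xi$.*

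The smallest generator consists of three lakes and two contacts. Contact $A$ leads from lake 1 to lake 2, contact $B$ leads from lake 2 to lake 3, and a short link runs from $A$ to $B$ along the shore of lake 2. The other streams arriving at $A$ and $B$ are equilibrated. The stream from $A$ reaches $B$ with the profile $\mu_2+U_AP_s\theta(w-w_A)$, so Eq. (8) gives

$$I_A=g_AU_A,\qquad I_B=g_BU_B+tU_A,\qquad t=\langle\min\{g_B,\,g_Ae^Z\}\rangle .\tag{12}$$

Evaluating the average, we find

$$t=\frac{g_A}2\,\mathrm{erfc}\frac{s-w_A+w_B}{2\sqrt s}+\frac{g_B}2\,\mathrm{erfc}\frac{s+w_A-w_B}{2\sqrt s}\ \le\ \sqrt{g_Ag_B}\,e^{-s/4}.\tag{13}$$

The inequality follows from $\min\{x,y\}\le\sqrt{xy}$ and $\langle e^{Z/2}\rangle=e^{-s/4}$.

To first order in the density of generators, each one is embedded in an ordinary planar resistor network. Cut $A$ and $B$. Let $\mathbf V_A,\mathbf V_B$ be the resulting open-circuit drops, and let $R$ be the symmetric positive $2\times2$ resistance matrix of these two ports. On reconnection $\mathbf U=\mathbf V-R\,\mathbf I$, so $\mathbf U=(1+RG)^{-1}\mathbf V$ with $G$ given by Eq. (12). By Eq. (11) the generator contributes $X/\Omega$ to $\sigma_{xy}^*$, where

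$$X=\frac{t\,\mathcal A}{1+g_AR_{AA}+g_BR_{BB}+g_Ag_B\det R+tR_{AB}},\qquad \mathcal A=\tfrac12\mathbf V_B\times\mathbf V_A .\tag{14}$$

No expansion in $t$ has been made.

The quantity $\mathcal A$ is the oriented area of the triangle $\mathbf u_2\mathbf u_1\mathbf u_3$ in the limit $g_A,g_B\to0$. In a resistor network each point $\mathbf u$ is a weighted mean of its neighbors. Tutte's theorem, in its version for periodic planar graphs [8], states that such a map takes the faces to convex, possibly degenerate, polygons that tile the plane with their orientation preserved. Lakes 2, 1, 3 follow each other counterclockwise around one face, so $\mathcal A\ge0$.

Furthermore, $|tR_{AB}|\le\sqrt{g_Ag_BR_{AA}R_{BB}}\le(g_AR_{AA}+g_BR_{BB})/2$. The denominator in Eq. (14) therefore lies between $1/2$ and $3/2$ of its value at $t=0$. It follows that $X\ge0$, and different generators cannot cancel. Combining this estimate with Eq. (13) and integrating over the two heights, we get

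$$\iint X\,dw_A\,dw_B\le4\pi\,\mathsf K(\kappa)\,e^{-s/4}\frac{\mathcal A}{\sqrt{R_{AA}R_{BB}}},\qquad \kappa^2=\frac{R_{AB}^2}{R_{AA}R_{BB}},\tag{15}$$

where $\mathsf K$ is the complete elliptic integral. The integrand decays at least as fast as $e^{-(|w_A|+|w_B|)/2}$, so both saddle points must lie within about $T$ of the percolation level.

Next we count the generators, using the following results of percolation theory. For even $j$, the probability that $j$ disjoint paths, alternately below and above the percolation level, cross an annulus with radii $r_1\ll r_2$ is [9,10]

$$\pi_j(r_1,r_2)\sim(r_1/r_2)^{x_j},\qquad x_j=(j^2-1)/12 .\tag{16}$$

Thus $x_4=5/4$ and $x_6=35/12$, and a contour has dimension $2-x_2=7/4$. Arms in adjacent regions can be joined in a prescribed planar pattern at the cost of a constant factor in probability [11]. For $r_2\lesssim\xi$, allowing the paths to pass anywhere in the window changes $\pi_j$ only by a constant factor [11,12]. On the triangular lattice these statements are theorems, with Eq. (16) understood as fixing the exponent.

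A region of size $r$ contains about $(r/d)^2$ saddle points, of which a fraction $T/W$ have $|w|\lesssim1$. Such a saddle point belongs to a smaller appendage unless it has four arms reaching distance $r$. The probability that the region contains a contact that matters on the scale $r$ is therefore

$$\eta(r)\sim\frac TW\left(\frac rd\right)^2\pi_4(d,r)\sim\left(\frac r\xi\right)^{3/4}.\tag{17}$$

A generator of size $r\gg d$ requires two such contacts in one region, together with six arms from that region to distance $\xi$. These conditions are also sufficient up to a constant factor, since the arms can then be joined in the pattern of lakes 1, 2, 3. An area $\xi^2$ contains $(\xi/r)^2$ regions. The number of generators of size of order $r$ in this area is

$$n(r)\sim\left(\frac\xi r\right)^2\eta^2(r)\,\pi_6(r,\xi)\sim\left(\frac r\xi\right)^{2+x_6-2x_4}=\left(\frac r\xi\right)^{29/12}.\tag{18}$$

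Equation (18) shows where the earlier estimate fails. Treating the two contacts as independent replaces $\pi_6$ by $\pi_4^2$ and gives $(r/\xi)^2$, the value used in Ref. [2]. Counting all close pairs of critical contacts correctly replaces $\pi_6$ by $\pi_4$ and gives the much larger number $(r/\xi)^{3/4}$. Those abundant pairs, however, are connected in series or in parallel, and the selection rule removes them.

A link of spatial extent $r$ has $s=m\,(p/l)(r/\xi)^{7/4}$, where the random factor $m$ has a scale-independent distribution. Small values of $m$ are very unlikely. To see this, divide the extent of the link into $k$ strips. If a finite fraction of them are crossed by pieces of typical length, then $m\gtrsim k^{-3/4}$. A smaller $m$ requires atypical crossings of most strips, which is exponentially improbable in $k$ (compare Ref. [13]). All negative moments of $m$ are therefore finite.

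Let $N(s)$ be the number of generators whose link parameter is less than $s$, per area $\xi^2$ and per unit intervals of $w_A$ and $w_B$. Integrating Eq. (18) over $\ln r$ gives

$$N(s)\propto\langle m^{-29/21}\rangle\,(sl/p)^{29/21}.\tag{19}$$

It remains to average the strength (14). By Eq. (17), the chance that another contact matters for the arms at distance $\rho$ from the generator is $(\rho/\xi)^{3/4}$. Hence $R$ and $\mathcal A$ are determined at distances of order $\xi$, and their statistics do not depend on the inner structure of a generator with $r\ll\xi$. At that scale the three valleys join the ordinary critical network. Its resistances are of order unity, and its meshes have areas of order $\xi^2$ in the $\mathbf u$ plane, which they tile. With finite probability, then, $R\sim1$ and $\mathcal A\sim\xi^2$.

A rare generator cannot make up for its rarity by attracting an anomalous field. The ratio $\mathcal A/\sqrt{R_{AA}R_{BB}}$ in Eq. (15) is at most $2\sqrt{\Pi_A\Pi_B}$, where $\Pi_A=|\mathbf V_A|^2/4R_{AA}$ is the greatest power that can be drawn from port $A$. This cannot exceed the power that the rest of the sample is able to deliver to a surrounding block of size $\xi$. The latter is of order $\sigma_{xx}^*\xi^2$ and does not depend on what the block contains. The factor $\mathsf K$ is at most logarithmic.

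The choice of window is also immaterial. If a generator owes its third terminal to a contact with $|w|=w_0\gg1$, then this terminal is nearly disconnected or nearly shorted to another one. The right side of Eq. (15) is then exponentially small in $w_0$. The number of such configurations grows only as a power of $w_0$, as one sees by replacing $T$ with $w_0T$ in the count.

Consequently, the mean strength $F(s)=\xi^{-2}\langle\iint X\,dw_Adw_B\rangle$ is positive, independent of $T$, of order unity at $s\lesssim1$, and bounded by a constant times $e^{-s/4}$. Summing over generators, we obtain

$$\sigma_{xy}^*=\int_0^\infty F(s)\,dN(s)\ \propto\ \left(\frac lp\right)^{29/21}\int_0^\infty s^{8/21}F(s)\,ds .\tag{20}$$

The integral converges and is dominated by $s\sim1$. Since $l/p=(T/T_2)^{10/3}$, this is the first line of Eq. (4).

We can now check the terms left out. The dominant generators have size $r_0=\xi(l/p)^{4/7}$. Each further contact in a group costs a factor $\eta(r_0)=(l/p)^{3/7}\ll1$, while six arms are still required. A piece of link of size $\rho$ carries an appendage of its own size with probability $\eta(\rho)$, so appendages change $s$ by a fraction of order $\eta(r_0)$. Groups with four terminals need eight arms and are rarer still. The influence of generators on one another is of second order in their density. Finally, Eq. (16) requires $r_0\gg d$, that is, $l\gg d$.

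At $T\ll T_{\rm ph}$ only the relaxation law changes. We use the single-collision description of Ref. [2], in which a scattered electron joins the adjacent lake. The propagator multiplies the deviation from equilibrium by the survival probability $e^{-s}$, where $s$ is now the mean number of collisions on the link. Then $t=e^{-s}\min\{g_A,g_B\}$, which again obeys the bound in Eq. (13). Equations (14)-(20) hold with a different function $F$. Substituting $l/p=(T_{\rm ph}/T_2)(T/T_2)^{7/3}$ gives the second line of Eq. (4). The condition $l\gg d$ becomes $T_{\rm ph}\gg T_3$.

In the range $T_{\rm ph}\ll T\ll T_3$ we have $l\ll d$, and even neighboring saddle points are normally decoupled. A link with $s\sim1$ requires two saddle points at a distance $r\ll d$, so we must recount the cores of the generators.

Place the saddle points at $(\pm r/2,0)$. On the scale of the local relief their heights can be set to zero. The six conditions $\epsilon=\partial_x\epsilon=\partial_y\epsilon=0$ at the two points fix six Taylor coefficients of $\epsilon$. The Jacobian of these conditions is proportional to $r^5$: two double zeros of $\epsilon(x,0)$ give $r^4$, and two zeros of $\partial_y\epsilon(x,0)$ give $r$. To cubic order the potential is then

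$$\epsilon=y\,[\,a(x^2-r^2/4)+bxy+cy^2+fy\,].\tag{21}$$

Each Hessian determinant equals $-a^2r^2$. By the Kac-Rice formula [14], the density of pairs per unit interval of both heights is proportional to $r^{-5}(ar)^4\,r\,dr$, multiplied by a smooth Gaussian density of $a,b,c,f$.

The zero contour consists of the $x$ axis and a conic through both saddle points. Six arms emerge only if the conic is a hyperbola with one saddle point on each branch. Otherwise a second short link joins the pair, and it has at most two terminals. The bracket in Eq. (21) must therefore have two real roots in $x$ for every $y$, which means

$$4f^2<(b^2-4ac)\,r^2 .$$

Such a configuration is a slightly split monkey saddle.

Integration over $f$ leaves the weight $a^4\sqrt{b^2-4ac}\;r\,dr$. Equation (7) gives $s=\alpha|a|r^3/6T$, so integration over $r$ produces the factor $(sT/\alpha|a|)^{2/3}$. The remaining Gaussian integral converges, with $a\sim W/d^3$. The cubic terms carry the six arms out to distance $d$ at no further cost. Hence

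$$N(s)\sim\left(\frac\xi d\right)^2\left(\frac TW\right)^2\left(\frac{sT}{T_3}\right)^{2/3}\pi_6(d,\xi)\sim\left(\frac s\alpha\right)^{2/3}\left(\frac TW\right)^{35/9}.\tag{22}$$

At $s\sim1$ the local relief $|a|r^3\sim T/\alpha$ greatly exceeds $T$, so Eq. (7) applies and $F(s)$ is the same as in the first regime. The integral $\int F\,dN$ gives the third line of Eq. (4). It matches the first line at $T\sim T_3$, where both are of order $\alpha^{29/9}$.

The exponent $35/9$ can be checked without Eq. (7). At fixed $\alpha$, rescaling lengths by $r_T=d(T/W)^{1/3}$ removes $T$ from Eq. (6) near a monkey saddle. The potential, its two first derivatives and its three second derivatives must be small by the factors $T/W$, $(T/W)^{2/3}$ and $(T/W)^{1/3}$, respectively. This has probability $(T/W)^{10/3}$, and multiplying by $(\xi/r_T)^2\pi_6(d,\xi)$ again gives $(T/W)^{35/9}$.

We have not treated the case $T\ll T_{\rm ph}\ll T_3$, which depends on the collision rate at unusually small potential gradients, or the tunneling regime $T\lesssim T_1$. Above $T_2$ the result $\sigma_{xy}^*=e^2/h$ of Ref. [2] is unchanged.

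In conclusion we list some consequences. By duality, in the first regime of Eq. (4) the prefactor $\sigma_{xx}^*$ falls short of $(e^2/h)\sqrt{1+\alpha^2}$ by an amount proportional to $(T/T_2)^{580/63}$. On a fractional plateau $e$ is replaced by the quasiparticle charge, as in Refs. [1,2].

The Hall prefactor becomes self-averaging only beyond the distance between generators, which for $l\gg d$ is $\xi_H=\xi(p/l)^{29/42}$. In a typical sample of size $L$, with $\xi\ll L\ll\xi_H$, Eq. (19) shows that the best generator has $s\sim(\xi_H/L)^{42/29}$. The bulk Hall response of that sample is exponentially small in this parameter, although the ensemble average obeys Eq. (4).

In GaAs, with $\alpha\approx0.03$ [2], one has $T_2\approx0.35W$, so the asymptotic ranges are narrow. A sharper test would be a numerical solution of the network equations (7) and (8) on samples larger than $\xi_H$, or a direct count of three-terminal pairs to compare with Eq. (18). Since Eq. (6) also governs Brownian particles with odd mobility [3], the first and third lines of Eq. (4) give their Hall angle in a strong random potential as well.

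---

[1] D. G. Polyakov and B. I. Shklovskii, Phys. Rev. Lett. **74**, 150 (1995); arXiv:cond-mat/9409104.

[2] M. M. Fogler and B. I. Shklovskii, Solid State Commun. **94**, 503 (1995). Formulas are quoted from the preprint, arXiv:cond-mat/9409083.

[3] Y. Zhang, Y. Hu, W. Cai, G. Wang, and Z. Huang, arXiv:2612.43499.

[4] A. S. Skal and B. I. Shklovskii, Sov. Phys. Semicond. **8**, 1029 (1975); V. G. Karpov, A. Ya. Shik, and B. I. Shklovskii, *ibid.* **16**, 901 (1982).

[5] A. V. Shumilin and N. P. Stepina, arXiv:1808.07434, and references therein.

[6] A. M. Soward, J. Fluid Mech. **180**, 267 (1987). The boundary-layer reduction for cellular flows is due to S. Childress, Phys. Earth Planet. Inter. **20**, 172 (1979).

[7] G. Alessandrini and V. Nesi, Arch. Ration. Mech. Anal. **158**, 155 (2001); Ann. Acad. Sci. Fenn. Math. **34**, 47 (2009); M. Briane, D. Manceau, and G. W. Milton, J. Math. Anal. Appl. **339**, 1468 (2008).

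[8] W. T. Tutte, Proc. London Math. Soc. **13**, 743 (1963); S. J. Gortler, C. Gotsman, and D. Thurston, Comput. Aided Geom. Des. **23**, 83 (2006). The theorem is stated for 3-connected graphs with positive weights. The weak form used here follows by adding edges and letting their conductances tend to zero.

[9] H. Saleur and B. Duplantier, Phys. Rev. Lett. **58**, 2325 (1987); M. Aizenman, B. Duplantier, and A. Aharony, *ibid.* **83**, 1359 (1999).

[10] S. Smirnov and W. Werner, Math. Res. Lett. **8**, 729 (2001).

[11] H. Kesten, Commun. Math. Phys. **109**, 109 (1987); P. Nolin, Electron. J. Probab. **13**, 1562 (2008).

[12] C. Garban, G. Pete, and O. Schramm, J. Eur. Math. Soc. **20**, 1195 (2018); Ann. Probab. **46**, 3501 (2018).

[13] M. Aizenman and A. Burchard, Duke Math. J. **99**, 419 (1999).

[14] R. J. Adler and J. E. Taylor, *Random Fields and Geometry* (Springer, New York, 2007).
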